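\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\title{\bf Rationally Connected Components\\ of Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a rationally connected complex projective manifold and $V$ a compact manifold of any dimension. We show that a component $X$ of the mapping space $C^r(V,M)$ is rationally connected if and only if the image of $\pi_2(X)$ in $H_2(M,\bR)$ meets the interior of the cone spanned by free rational curves. In that case rational curves in $X$ interpolate arbitrary finite jets. The criterion is made explicit when $M$ is a projective space and when $V$ is a surface.
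\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The $C^r$ maps from a compact manifold $V$ to a complex manifold $M$ form a complex manifold $C^r(V,M)$, as a rule of infinite dimension. One may ask which features of $M$ pass to its components. In this paper we answer the question for rational connectivity.

Suppose $M$ is projective and rationally connected. Lempert and Szab\'o proved that if $\dim V=1$, then the $n$--tuples in a dense open subset of $C^r(V,M)^n$ lie on rational curves \cite[Theorem 1.3]{LS}. They also showed that the picture changes in higher dimensions. If $V$ is a closed connected oriented surface, then all nonconstant rational curves in $C^r(V,\bP^1)$ lie in the trivial component, the one containing the constant maps \cite[Theorem 1.4]{LS}. Whether generic tuples in the trivial component can be joined, they left open.

We determine, for all $M$ and $V$, exactly which components $X$ are rationally connected. A rational curve in $X$ gives by evaluation a rational curve in $M$, whose homotopy class comes from $\pi_2(X)$. If $X$ is rationally connected, there must be enough rational curves in $M$ with such classes, and we prove that there is no further obstruction. Genericity is also unnecessary: in a rationally connected component any finitely many points, and even jets, are interpolated by a rational curve. This applies to loop spaces and to all trivial components, and to many nontrivial components as well. For example, the component of $x\colon V\to\bP^n$ is rationally connected precisely when the $n$th power of $x^*c_1(\cO(1))$ is a torsion class.

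Section 1 contains the precise statements and a comparison with recent work on spaces of rational curves, in particular that of Beraldo \cite{B}. Sections 2--4 develop the tools. The main new step is in Section 5, and the results are deduced in Sections 6 and 7.

\section{Background and results}

Throughout, $M$ is a rationally connected complex projective manifold of positive dimension, $r=0,1,\ldots,\infty$, and $V$ is a compact connected $C^r$ manifold, possibly with boundary. (For disconnected $V$ the mapping space is a product.) We write $\bP^1=\bC\cup\{\infty\}$ and $I=[0,1]$.

\medskip\noindent
{\bf 1.1.\ Mapping spaces}.
A finite dimensional complex manifold $W$ has a smooth ``exponential map'' $E$, defined near the zero section of $TW$. Its restriction $E_w$ to $T_wW$ is biholomorphic onto a neighborhood of $w$, with $E_w(0)=w$ and $dE_w(0)={\rm id}$; see \cite[Lemma 1.1]{LS}. For $W=M$, the maps $\xi\mapsto E\circ\xi$, $\xi\in C^r(x^*TM)$, are the charts of $C^r(V,M)$, see \cite{L,LS}.

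We use three standard facts. Evaluation at a point of $V$ is holomorphic and open, and maps each component onto $M$. The inclusion $C^r(V,M)\subset C^0(V,M)$ is a weak homotopy equivalence. If $\Phi\colon\bP^1\times W\to M$ is holomorphic and $\eta\in C^r(V,W)$, then $z\mapsto\Phi(z,\eta(\cdot))$ is a holomorphic map $\bP^1\to C^r(V,M)$.

\begin{lemma}\label{sigma}
Let $\varphi\colon W\to W'$ be a holomorphic submersion of finite dimensional manifolds. There is a smooth map $\sigma(w,q)\in W$, defined near the graph of $\varphi$ and holomorphic in $q$, such that $\varphi(\sigma(w,q))=q$ and $\sigma(w,\varphi(w))=w$.
\end{lemma}

\begin{proof}
Take a smooth complex subbundle $H\subset TW$ complementary to $\ker d\varphi$, and set $\sigma(w,\cdot)=E_w\circ(\varphi\circ E_w|H_w)^{-1}$.
\end{proof}

\noindent
{\bf 1.2.\ Free curves}.
By a rational curve in a complex manifold we mean a holomorphic map from $\bP^1$, or its image. A rational curve $f$ in $M$ is {\em free} if $f^*TM$ is globally generated, and {\em very free} if $f^*TM$ is ample. Constant maps are free. Every point of $M$ lies on a very free curve \cite[IV.3.9]{K1}. Also, $M$ is simply connected \cite{C}, so that $\pi_2(M)=H_2(M,\bZ)$.

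Let $\Sigma\subset H_2(M,\bR)$ be the convex cone spanned by the classes of free rational curves. We call $\beta\in H_2(M,\bZ)$ {\em interior} if its real image is an interior point of $\Sigma$.

\medskip\noindent
{\bf 1.3.\ Rationally connected components}.
Let $X$ be a component of $C^r(V,M)$ and $e\colon X\to M$ the evaluation at a point of $V$. The subgroup
$$
G(X)=e_*\pi_2(X)\subset H_2(M,\bZ)
$$
does not depend on base points. It consists of those $\beta$ for which a given $x\in X$ extends to a continuous map $V\times S^2\to M$ of class $\beta$ on the spheres. In particular it depends only on homotopy theoretic data.

\begin{thm}\label{main}
The following are equivalent.

\noindent(a) There is a dense open $O\subset X\times X$ such that each pair in $O$ lies on a rational curve in $X$.

\noindent(b) For all distinct $s_1,\ldots,s_n\in\bP^1$ and all $x_1,\ldots,x_n\in X$ there is a holomorphic $h\colon\bP^1\to X$ with $h(s_\nu)=x_\nu$, $\nu=1,\ldots,n$.

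\noindent(c) Any two points of $M$ lie on a rational curve whose class is in $G(X)$.

\noindent(d) $G(X)$ contains an interior class.
\end{thm}

When these conditions hold we call $X$ rationally connected. The implication (d)$\Rightarrow$(b) is a special case of the next result, which also controls jets and homotopy classes.

\begin{thm}\label{jets}
Let $s_1,\ldots,s_n\in\bP^1$ be distinct, let $y_\nu\colon(\bP^1,s_\nu)\to X$ be holomorphic germs, and let $m_\nu$ be positive integers. Suppose $\alpha_0,\alpha\in\pi_2(X,y_1(s_1))$ and $e_*\alpha$ is interior. Then for all sufficiently large $N$ the class $\alpha_0+N\alpha$ is represented by a holomorphic map $h\colon\bP^1\to X$ that has the same $(m_\nu-1)$--jet at $s_\nu$ as $y_\nu$, for every $\nu$.
\end{thm}

\noindent
{\bf 1.4.\ Explicit cases}.
The first corollary removes the genericity from \cite[Theorem 1.3]{LS}, and answers the question about the trivial component.

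\begin{corr}\label{trivial}
The trivial component of $C^r(V,M)$ satisfies (b). If $\dim V=1$, so does the whole of $C^r(V,M)$.
\end{corr}

\begin{corr}\label{rankone}
If $b_2(M)=1$, then a component of $C^r(V,M)$ either satisfies (b) or contains no nonconstant rational curve. For $M=\bP^n$, the component of $x$ satisfies (b) if and only if $x^*c_1(\cO(1))^n=0$ in $H^{2n}(V,\bQ)$.
\end{corr}

For $n=1$ and $V$ a closed oriented surface this is \cite[Theorem 1.4]{LS}. Orientability, though not mentioned there, is needed. Indeed, $\bR\bP^2\subset\bR\bP^3=SO(3)$ acts on $\bP^1$, and this gives a rational curve in the nontrivial component of $C^r(\bR\bP^2,\bP^1)$.

\begin{corr}\label{surface}
Let $V$ be a closed oriented surface, $x\in X$, $\gamma=x_*[V]$, and let $D_1,\ldots,D_m$ be a basis of $H^2(M,\bQ)$. Then $X$ is rationally connected if and only if there is an interior class $\beta$ such that
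\begin{equation}\label{rel}
\sum c_{ij}\langle D_i,\gamma\rangle\langle D_j,\beta\rangle=0
\end{equation}
for every symmetric rational matrix $(c_{ij})$ with $\sum c_{ij}D_iD_j=0$ in $H^4(M,\bQ)$.
\end{corr}

Thus for such $V$ all components are rationally connected if $b_2(M)=1$ and $\dim M\ge2$. For the flag manifold $M\subset\bP^2\times\bP^2$, the two hyperplane classes satisfy the single quadratic relation $D_1^2-D_1D_2+D_2^2=0$, and $\Sigma$ is the positive quadrant. So the component of bidegree $(\gamma_1,\gamma_2)\neq(0,0)$ is rationally connected exactly when $(2\gamma_1-\gamma_2)(\gamma_1-2\gamma_2)>0$. When $b_2(M)>1$ we do not decide which of the remaining components contain some rational curves.

\medskip\noindent
{\bf 1.5.\ Related work}.
Grafting small rational curves onto a smooth map, so as to make it holomorphic, is due to Gournay \cite{G}, following Donaldson \cite{D}. The method has recently been used by Du, Guo and Xie \cite{DGX} for Oka--1 approximation, and by Hu and Wu \cite{HW} to show that rational curves generate $H_2(M,\bZ)$.

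Closest to this paper is Beraldo's theorem \cite{B} that the space of rational curves through a fixed very general point of $M$ becomes weakly equivalent to $\Omega^2M$ after stabilization by a fixed sphere. His Proposition 1.4.3 already yields, for $r=0$, rational curves joining null--homotopic maps to a constant map, which is a substantial part of Corollary \ref{trivial}. Section 4 follows his scheme: unused bubbles are kept near the base point, $\dbar$ is cancelled weakly, and finitely many parameters take care of the cokernel. We give the proof in full because we need jets, and an arbitrary stabilizing family in place of a fixed sphere. Proposition \ref{type} is a variant, with control of the homology class, of Koll\'ar's families with irreducible evaluation fibers; see \cite{K2} and \cite[Lemma 2.1]{LS}.

A family of curves through a fixed point of $M$ can only lie in the trivial component. In any other component there is at the outset no rational curve to stabilize with, and there may be none at all. The main new step is to construct a first curve from topological data alone (Proposition \ref{seed}).

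\section{Sums of rational curves}

In Sections 2--4, $U$ is a nonempty Zariski open subset of $M$ and all curves lie in $U$. The free curves $f\colon\bP^1\to U$ form a complex manifold $F$, and $\ev(f)=f(\infty)$ defines a submersion $F\to U$. We denote its fibers by $F_q$.

Let $B_k$ be the set of $b=(z_1,\ldots,z_k,\varepsilon_1,\ldots,\varepsilon_k)\in\bC^{2k}$ with distinct $z_j$. The homogenized equations
$$
(z-z_j)\lambda_j=\varepsilon_j,\qquad j=1,\ldots,k,
$$
define a flat family of curves $C_b\subset\bP^1\times(\bP^1)^k$. The curve $C_b$ is a comb. It has a {\em handle}, identified with $\bP^1$ by $z$, and a {\em tooth} at $z_j$ for each $j$ with $\varepsilon_j=0$. We identify this tooth with $\bP^1$ by $1/\lambda_j$, so that it is attached at its point at infinity. By $\infty\in C_b$ we mean the point $z=\infty$ of the handle.

Call a holomorphic map $f\colon C_b\to U$ free if it is free on each component. This is an open condition, and it implies $H^1(C_b,f^*TU(-\infty))=0$. By deformation theory \cite[II.1.7]{K1} the free pairs $(b,f)$ form a complex manifold $\mathcal F_k$, and $(b,f)\mapsto(b,f(\infty))$ is a submersion. The topology of $\mathcal F_k$ is that of uniform convergence. Indeed, under uniform convergence any limit of the graphs in the Hilbert scheme contains the graph of the limit map and has the same Hilbert polynomial; cf.\ \cite[Lemma 2.1.6]{B}.

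Let $P$ be a compact metric space, $Q\subset P$ closed, and $x\colon P\to U$ continuous. A {\em comb family} over $(P,Q,x)$ consists of a continuous $b\colon P\to B_k$ with all $\varepsilon_j\ge0$, and of maps $f_p\colon C_{b(p)}\to U$, jointly continuous on the total space, such that $f_p(\infty)=x(p)$ for all $p$, and $f_p$ is holomorphic and free for $p\in Q$. If there are no teeth we speak of a {\em family of spheres}. A homotopy is a family over $(P\times I,Q\times I,x)$.

Let $\cL(P,Q,x)$ be the set of homotopy classes of families of spheres. Thus
$$
\cL(P,\emptyset,x)=\pi_2(C^0(P,U),x).
$$
We call a family {\em holomorphic} if $f_p$ is holomorphic and free for every $p\in P$, and a class holomorphic if it contains such a family.

\begin{lemma}\label{extend}
Let $b$ and $x$ be given on $P$, and let $P_0\subset P$ be closed. Any comb family over $(P_0,Q\cap P_0)$ with these $b$ and $x$ extends to a closed neighborhood of $P_0$.
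\end{lemma}

\begin{proof}
The map $Q\cap P_0\to\mathcal F_k$ extends to a closed neighborhood $Q_1$ of $Q\cap P_0$ in $Q$, because $\mathcal F_k$ is a manifold. Shrinking $Q_1$ and using Lemma \ref{sigma}, we make the extension lie over $(b,x)$. We now have a continuous map to $U$ on a closed subset of the total space, namely on the fibers over $P_0\cup Q_1$ and on the section $\infty$. It extends to a neighborhood of this subset, which contains all fibers over points near $P_0$.
\end{proof}

Given a comb family, deform the $\varepsilon_j$ with a parameter $t\in I$ so that they are positive for $t>0$. By Lemma \ref{extend} the family follows for small $t$, and becomes a family of spheres. Its class in $\cL(P,Q,x)$ does not depend on the choices. To see this, interpolate linearly between two deformations of the $\varepsilon_j$, and apply the lemma with $P_0$ consisting of $\{t=0\}$ and the two given deformations. We call this the {\em class} of the comb family. It is invariant under homotopy, and compatible with pullback and with shrinking $Q$. An index $j$ for which $\varepsilon_j>0$ everywhere can be discarded without changing the class.

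For families of spheres $f_1,\ldots,f_k$ over $(P,Q,x)$, let $\langle f_1,\ldots,f_k\rangle$ be the class of the comb family with constant handles $x(p)$ and with teeth $f_j$ at fixed distinct points. Configuration spaces of $\bC$ being connected, it is independent of these points and symmetric in the $f_j$. Put $[f]+[g]=\langle f,g\rangle$. For $Q=\emptyset$ this is the addition in $\pi_2$. Sums of holomorphic classes are holomorphic.

\begin{lemma}\label{sum}
(a) Let $f$ be a family of spheres and $z_1,\ldots,z_k\in\bC$ distinct and nonzero. Let $g_j^t$, $t\in I$, be families of spheres over $(P,Q)$, continuous in $t$, with $g_j^t(\infty)=f(z_j/t)$. Then the comb family with handle $f$ and teeth $g_j^1$ at $z_j$ has class $\langle f,g_1^0,\ldots,g_k^0\rangle$.

\noindent(b) Addition is commutative and associative, and $\langle f_1,\ldots,f_k\rangle=\sum[f_j]$ for $k\ge2$.
\end{lemma}

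\begin{proof}
(a) Add an index $0$ with $z_0=0$ and $\varepsilon_0=t$, keeping the other $\varepsilon_j=0$. Map the $j$th tooth by $g_j^t$, $j\ge1$, and the rest of the curve by $f(1/\lambda_0)$. This is a homotopy between the two comb families in question.

(b) By symmetry it suffices to show that $\langle f_1,\ldots,f_k\rangle=\langle f_1,\ldots,f_{k-1}\rangle+[f_k]$ for $k\ge3$. Place the first $k-1$ teeth in the unit disc and smooth them, obtaining families $f^\delta$ for small $\delta\geq0$, with $f^0$ the original comb. On $|z|\ge2$, $f^\delta\to x$ uniformly as $\delta\to0$. Lemma \ref{extend} gives, for small $\delta$, families $g^{\delta,t}$ with $g^{\delta,t}(\infty)=f^\delta(2/t)$ and $g^{0,t}=g^{\delta,0}=f_k$. Attach $g^{\delta,1}$ to $f^\delta$ at $z=2$. For $\delta=0$ the class is $\langle f_1,\ldots,f_k\rangle$, and for $\delta>0$ it is $[f^\delta]+[f_k]$ by (a).
\end{proof}

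\section{Free curves through every point}

Taking $P=Q$ to be a point, we see that the components of $F_q$ form a commutative semigroup. A {\em type} $\omega$ on an open set $\Omega\subset U$ is a choice of a component $\omega_q$ of $F_q$ for each $q\in\Omega$, such that locally there is a continuous section $s$ of $\ev$ with $s(q)\in\omega_q$. Sums of types are types. If $\Omega$ is connected, all curves of $\omega$ have the same homology class, the class of $\omega$.

We say $\omega$ is {\em very free} if each $\omega_q$ contains a very free curve. A comb with very free handle and free teeth satisfies $H^1(C_b,f^*TU(-2\infty))=0$, so its small smoothings are very free. By Lemma \ref{sum}(a), then, the sum of a very free type and any type is very free.

By Lemma \ref{extend} a path in $F_q$ can be moved to nearby fibers. Hence $\bigcup\omega_q$ is open in $F$. Further, given a path in $\Omega$ and curves of $\omega$ over its endpoints, these curves can be joined within $\bigcup\omega_q$ by a path that projects to the given one, traversed with pauses. For this one uses local sections over subintervals and joins them within the fibers.

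\begin{lemma}\label{slide}
Let $\omega$ be a type on $\Omega$, let $f\in F_q$, and let $z_1\in\bC$ be joined to $\infty$ by a path in $f^{-1}(\Omega)$. Then any comb with handle $f$ and one tooth $g\in\omega_{f(z_1)}$ at $z_1$ has class $[f]+\omega_q$.
\end{lemma}

\begin{proof}
Take a section $s$ of $\omega$ near $q$, and $z_2$ so large that $f$ maps $\{|z|\ge|z_2|\}$ into its domain. Move $z_1$ to $z_2$ in $f^{-1}(\Omega)\cap\bC$, and move $g$ along with it to $s(f(z_2))$. Now apply Lemma \ref{sum}(a) with $g^t=s(f(z_2/t))$.
\end{proof}

\begin{prop}\label{type}
Let $G\subset H_2(M,\bZ)$ be a subgroup. If each point of $U$ lies on a very free curve in $U$ with class in $G$, then there is a very free type on $U$ with class in $G$.
\end{prop}

\begin{proof}
Each component of the manifold of very free curves is a smooth variety, and its image under $\ev$ is Zariski open. So there is a finite union $W$ of components, with classes in $G$, such that $\ev(W)=U$. Over a dense Zariski open $U^\circ\subset U$ the map $W\to U$ is a topologically locally trivial fibration \cite[Corollaire 5.1]{V}. The components of its fibers form a finite covering of $U^\circ$, and locally each sheet determines a type. The sum over all sheets is a type $\omega^\circ$ on $U^\circ$, with class in $G$.

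Note that a very free $f\in F_q$ can be perturbed within $F_q$ to meet $U^\circ$, since $f\mapsto f(0)$ is a submersion there. After this, all but finitely many points of $\bP^1$ are mapped into $U^\circ$.

We claim that each $q_0\in U$ has a neighborhood carrying a very free type $\eta$ that agrees with $\omega^\circ$ over $U^\circ$. Choose $f\in W$ over $q_0$ that meets $U^\circ$, and a section $s\colon\Omega\to W$ near $q_0$ with $s(q_0)=f$. Over $\Omega\cap U^\circ$, $s$ singles out one sheet. If there is no other sheet, take $\eta=[s]$. Otherwise the sum of the other sheets is a type $\omega'$ on $\Omega\cap U^\circ$, and $\omega^\circ=[s]+\omega'$.

Take a closed disc $\Delta$ about $\infty$ with $f(\Delta)\subset\Omega$, a finite point $z_1\in\Delta$ with $f(z_1)\in U^\circ$, and $g\in\omega'_{f(z_1)}$. For $q$ near $q_0$ let $\eta_q$ be the class of the comb with handle $s(q)$ and with tooth $\sigma(g,s(q)(z_1))$ at $z_1$. This tooth belongs to $\omega'$ by openness, and $\eta$ is a very free type. If $q\in U^\circ$, then $s(q)$ maps $\Delta$ minus a finite set into $\Omega\cap U^\circ$. Hence $\eta_q=[s(q)]+\omega'_q=\omega^\circ_q$ by Lemma \ref{slide}, as claimed.

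Let $\eta,\eta'$ be two such types, both defined near $q$. Choose a very free $f\in\eta_q$ meeting $U^\circ$, and $z_1$ close to $\infty$ with $f(z_1)\in U^\circ$. Apply Lemma \ref{slide}, with either type, to a comb with handle $f$ and a tooth in $\eta_{f(z_1)}=\eta'_{f(z_1)}$. It gives $2\eta_q=\eta_q+\eta'_q$. By symmetry $2\eta_q=2\eta_q'$. So the types $2\eta$ patch together to the type required.
\end{proof}

\section{Grafting}

\begin{prop}\label{graft}
Let $a$ be a holomorphic family of spheres over $(P,x)$ with values in a very free type $\omega$ on $U$. Let $u$ be a family of spheres over $(P,Q,x)$, and $D\ge\infty$ an effective divisor on $\bP^1$. Assume that either

\noindent(i) $D=\infty$, or

\noindent(ii) $Q=\emptyset$ and all $u_p$ are holomorphic on a fixed neighborhood of $\supp D$.

\noindent Then for all large $K$ the class $[u]+K[a]\in\cL(P,Q,x)$ contains a holomorphic family $f$ such that
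$$
f_p|D=u_p|D,\qquad H^1(\bP^1,f_p^*TU(-D))=0,\qquad p\in P.
$$
\end{prop}

\begin{proof}
We may assume that $u$ is smooth in $z$, with all $z$--derivatives continuous on $P\times\bP^1$, and that it is holomorphic on a fixed neighborhood of $\supp D$. In case (ii) this is achieved by mollifying away from $\supp D$. In case (i), first extend $u|Q$ to a holomorphic family near $Q$ by Lemma \ref{extend}. Then patch this extension, by a cutoff function on $P$, with a mollification of $u$ that is made constant near $\infty$. Near $\infty$ the patching is done linearly in the chart $E_{x(p)}$. The change in $u$ is uniformly small and trivial over $Q$, so it does not affect the class.

After rotating $z$, the finite points of $\supp D$ have distinct imaginary parts. Choose compact sets $Z_0$ and $Z_1$, with $Z_0\subset\inte Z_1$, each the complement of disjoint open discs about the points of $\supp D$, such that $u$ is holomorphic off $Z_0$. Fix $R>0$ so large that $\sigma(a_p,u_p(z))$ is defined and belongs to $\omega$ whenever $|z|\ge R$. For $g\in F$, write $\dot g$ for the derivative of $g(1/\lambda)$ at $\lambda=0$.

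\smallskip\noindent{\it Step 1. A supply of teeth.}
A {\em carrier} consists of a closed square $S\subset\bC$ with sides parallel to the axes, and continuous maps $T\colon P\to\bR$ and $\tau\colon P\times S\to F$, such that $S+T(p)$ misses $\supp D$ and
$$
\tau(p,z)(\infty)=u_p(z+T(p)).
$$
We also require that $(T,\tau)$ can be deformed, preserving these properties, to a pair
\begin{equation}\label{park}
T\equiv L,\qquad\tau(p,z)=\sigma(a_p,u_p(z+L)),\qquad\text{where }S+L\subset\{|z|\ge R\}.
\end{equation}
The carrier is {\em active} at $(p,z)$ if $z\in\inte S$ and $T=0$ near $p$.

Given $(p_0,z_0)\in P\times Z_1$ and $g\in\omega_{u_{p_0}(z_0)}$, there is a carrier active at $(p_0,z_0)$ with $\tau(p_0,z_0)=g$. Indeed, one of the two horizontal rays from $z_0$ misses the finite points of $\supp D$. Take $z_0+L$ on this ray, with $|z_0+L|>R$. By path lifting there is a path in $F$ from $\sigma(a_{p_0},u_{p_0}(z_0+L))$ to $g$ lying over $u_{p_0}(z_0+\ell(t))$, where $\ell(t)$ runs monotonically from $L$ to $0$. Lemma \ref{extend} thickens it to a map $\Gamma(p,z,t)\in F$ over $u_p(z+\ell(t))$. This map is defined on $(O\times S\times I)\cup(P\times S\times\{0\})$, where $O$ is a neighborhood of $p_0$ and $S$ is a small square centered at $z_0$, and at $t=0$ it equals the $\tau$ of (\ref{park}). Take $\theta\colon P\to I$ supported in $O$ and equal to $1$ near $p_0$, and put
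$$
T(p)=\ell(\theta(p)),\qquad\tau(p,z)=\Gamma(p,z,\theta(p)).
$$
Scaling $\theta$ to $0$ gives the required deformation.

At a very free curve, $g\mapsto\dot g$ is a submersion $F_q\to T_qU$. So the vectors $\dot g$, $g\in\omega_q$, span $T_qU$ over $\bR$. By compactness there are carriers $(S_c,T_c,\tau_c)$, $c=0,\ldots,n-1$, such that at each point of $P\times Z_1$ the $\dot\tau_c$ of the active carriers span $u^*TU$ over $\bR$.

A {\em density} is a tuple $\rho=(\rho_c)$ of continuous real functions on $P\times\bC$, with $\rho_c$ compactly supported in the set where the $c$th carrier is active. By a partition of unity, every continuous section of $u^*TU$ supported in $P\times Z_1$ has the form $\sum\rho_c\dot\tau_c$. In particular there is a density $\rho^0$, vanishing wherever $\dbar u$ does, with
$$
\dbar u=\sum_c\rho_c^0\,\dot\tau_c\,d\bar z.
$$
For $q$ near $\tau_c(p,z)(\infty)$ put
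$$
\varphi_c(p,z;\lambda,q)=\sigma(\tau_c(p,z),q)(1/\lambda),\qquad\lambda\in\bP^1.
$$
This is holomorphic in $(\lambda,q)$ and equals $q$ when $\lambda=0$. So for small $\lambda$ we can define
$$
Y_c(p,z;\lambda,q)=(\partial_q\varphi_c)^{-1}\partial_\lambda\varphi_c\in T_qU.
$$
Where the carrier is active, $Y_c(p,z;0,u_p(z))=\dot\tau_c(p,z)$.

\smallskip\noindent{\it Step 2. A limit equation.}
With densities $\rho^1,\ldots,\rho^l$ to be chosen and $\mu\in\bR^l$, let $\rho=\rho^0+\sum\mu_i\rho^i$. For a map $w\colon\bP^1\to U$ close to $u_p$ consider the equation
\begin{equation}\label{limit}
\dbar w=H(w,\mu):=\sum_c\rho_c(p,z)\,Y_c(p,z;0,w(z))\,d\bar z.
\end{equation}
It is solved by $(w,\mu)=(u_p,0)$.

Let $\delta$ be the canonical section of $\cO(D)$, and write $w=E_{u_p}(\delta\xi)$, where $\xi$ is a section of $\cE_p=u_p^*TU\otimes\cO(-D)$. In terms of a complex connection on $TU$,
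$$
(dE_{u_p})^{-1}\dbar w=\nabla^{0,1}(\delta\xi)+\mathcal A(z,\delta\xi),
$$
where $\mathcal A$ is holomorphic in its second argument and $\mathcal A(z,0)=\dbar u_p$. Both $\dbar u_p$ and $H$ vanish near $\supp D$. We can therefore divide by $\delta$, and (\ref{limit}) takes the form $\Lambda_py=\cN_p(y)$, with $y=(\xi,\mu)$. Here
$$
\Lambda_p\colon W^{1,4}(\cE_p)\times\bR^l\to L^4_{0,1}(\cE_p)
$$
is the linearization at $0$, while $\cN_p$ involves no derivatives of $\xi$ and vanishes to second order at $0$. Identifying nearby bundles $\cE_p$ by parallel transport, we see that these operators depend continuously on $p$.

The operator $\Lambda_p(\cdot,0)$ is of Cauchy--Riemann type, hence Fredholm. Off $Z_0$ it is the Dolbeault operator of the holomorphic bundle $\cE_p$. Suppose a form in $L^{4/3}$ annihilates its range, as well as $\delta^{-1}\sum\rho'_c\dot\tau_c\,d\bar z$ for all densities $\rho'$. Then this form vanishes on $Z_1$ and, by Weyl's lemma, is holomorphic off $Z_0$; so it is zero. By compactness of $P$ we can thus choose $\rho^1,\ldots,\rho^l$ so that every $\Lambda_p$ is onto.

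If $p\in Q$, then $\Lambda_p(\cdot,0)$ is the Dolbeault operator everywhere. It is already onto, since $u_p$ is free and $D=\infty$. A partition of unity on $P$ now gives right inverses $\cR_p$ of $\Lambda_p$, norm continuous in $p$, whose $\bR^l$--component vanishes for $p\in Q$.

\smallskip\noindent{\it Step 3. Replacing densities by teeth.}
For small $h>0$, the {\em sites} of the $c$th carrier are the points $h(m+im')\in S_c$, $m,m'\in\bZ$, with $m'\equiv2c$ or $2c+1$ modulo $2n$. We give them the sign $+1$ or $-1$, respectively. The total number of sites is ${\rm const}\cdot h^{-2}+O(h^{-1})$. For any large $K$ we can therefore choose $h$, and discard $O(h^{-1})$ sites, so that exactly $K$ remain; here $h\to0$ as $K\to\infty$.

Let the $j$th site be $z_j^0$, with carrier $c=c(j)$ and sign $\iota_j$. Put $z_j=z_j^0+T_c(p)$ and $\varphi_j=\varphi_c(p,z_j^0;\cdot,\cdot)$, and define $Y_j$ likewise. Different carriers use different horizontal lines, so the open discs $\Delta_j$ of radius $h/2$ about the $z_j$ are disjoint. They also miss a fixed neighborhood of $\supp D$.

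Fix $A>1+\sup|\rho^0|$, and take $\mu$ so small that $|\rho-\rho^0|\le1$. Fix a smooth function $\chi\colon\bC\to I$, supported in $|z|<1/2$ and equal to $1$ near $0$. The function $\kappa=-\chi_{\bar z}/(\pi z)$ is smooth and has integral $1$. For $s\in I$ set
$$
\varepsilon_j=s\,\frac{nh^2}{\pi}\bigl(A+\iota_j\rho_c(p,z_j^0)\bigr),\qquad
\tilde\lambda_j=\iota_j\,\chi\Bigl(\frac{z-z_j}h\Bigr)\lambda_j,
$$
where $\lambda_j=\varepsilon_j/(z-z_j)$ is the coordinate function on the comb $C_b$, $b=(z_j,\varepsilon_j)_j$. Note that $\varepsilon_j>0$ when $s>0$. Given $w$ close to $u_p$, define $f\colon C_b\to U$ by
\begin{equation}\label{f}
f=\varphi_j(\tilde\lambda_j,w(z))\ \text{ over }\Delta_j,\qquad f=w\ \text{ elsewhere}.
\end{equation}
For $s>0$ the chain rule gives
\begin{equation}\label{dbarf}
\dbar f=\partial_q\varphi_j\bigl(\dbar w-sH_h(w,\mu)\bigr)\qquad\text{on }\Delta_j,
\end{equation}
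where
$$
H_h(w,\mu)=\sum_jn\bigl(\iota_jA+\rho_c(p,z_j^0)\bigr)\,\kappa\Bigl(\frac{z-z_j}h\Bigr)\,Y_j(\tilde\lambda_j,w(z))\,d\bar z.
$$
On the support of the $j$th term, $\tilde\lambda_j$ and its $\mu$--derivative are $O(h)$. In particular $Y_j$ is defined there. We shall solve
\begin{equation}\label{eq}
\dbar w=sH_h(w,\mu)+(1-s)H(w,\mu).
\end{equation}
In the coordinates of Step 2 this reads $\Lambda_py=\cN_p(y)+\cN'(y)$, where $\cN'=s\,\delta^{-1}(dE_{u_p})^{-1}(H_h-H)$.

We work in a small closed ball about $0$ in the H\"older space $\mathcal Y=C^{1/4}(\cE_p)\times\bR^l$. We claim that $\cR_p\cN'$ and its first derivative tend to $0$ in norm as $h\to0$, uniformly in $p$, $s$ and $y$. Consider a sequence $h\to0$, with varying $p,s,y$ and unit vectors $y'\in\mathcal Y$. Along a subsequence $p$ and $s$ converge, and $y,y'$ converge uniformly. The forms $\cN'(y)$ and $d\cN'(y)y'$ are uniformly bounded, and they tend to $0$ weakly. Indeed, upon integration against a continuous form, $H_h$ contributes Riemann sums, in which the sites of a given carrier and sign have $1/(2nh^2)$ points per unit area. The terms containing $\pm A$ cancel in the limit, and the others converge to the contribution of $H$. Since $W^{1,4}\subset C^{1/4}$ is compact, so is $\cR_p\colon L^4\to\mathcal Y$, and the claim follows.

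Choose the ball so that $\|d(\cR_p\cN_p)\|\le1/4$ on it. For small $h$, the map $\cR_p(\cN_p+\cN')$ then sends the ball to itself, and its derivative has norm at most $1/2$. Its fixed point $y(p,s)$ is continuous in $(p,s)$, lies in $W^{1,4}\times\bR^l$, and solves (\ref{eq}). Moreover $y(p,0)=0$, and $\mu=0$ for $p\in Q$.

\smallskip\noindent{\it Step 4. Conclusion.}
Insert this solution in (\ref{f}). The resulting maps $f$ are jointly continuous on the total space over $P\times I$, including at $s=0$. Suppose that $s=1$, or that $s>0$ and $p\in Q$. In the latter case $H=0$. So in both cases (\ref{dbarf}) and (\ref{eq}) show that $f$ is holomorphic. Near $\supp D$ we have $f=w$ and ${\rm dist}(w,u_p)=O(|\delta|)$, whence $f|D=u_p|D$.

Next we check the vanishing of $H^1$ for these $(p,s)$. By a Neumann series, the linearized equation
$$
\Lambda_py'-d(\cN_p+\cN')y'=\psi
$$
is solvable for every $\psi\in L^4$, and the $\bR^l$--component of $y'$ can be taken to be zero if $p\in Q$. Take a smooth section of $w^*TU$ supported near $\supp D$, holomorphic on a smaller neighborhood, and with arbitrarily prescribed restriction to $D$. The linearization of (\ref{eq}) sends it to a form that vanishes near $\supp D$. Correcting by a suitable $y'$, we obtain a solution of the linearization of (\ref{eq}) with the same restriction to $D$. By (\ref{dbarf}), the corresponding variation of $f$ is a holomorphic section of $f^*TU$. Thus $H^0(f^*TU)\to H^0(f^*TU|D)$ is onto. This implies first that $f$ is free, and then that $H^1(f^*TU(-D))=0$.

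We have therefore constructed a homotopy of comb families over $(P,Q,x)$. At $s=1$ it is a holomorphic family of spheres with the stated properties. At $s=0$ it has handle $u$ and teeth $\zeta\mapsto\tau_c(p,z_j^0)(\iota_j\zeta)$ at $z_j$. Rotate the teeth to remove the signs, and deform each carrier to the form (\ref{park}). The points $z_j$ never collide, because they move horizontally and those on a given line move together. Lemma \ref{sum}, with $g_j^t=\sigma(a_p,u_p(z_j/t))$, now identifies the class as $[u]+K[a]$.
\end{proof}

\section{Families without a fixed point}

From now on $U=M$, unless stated otherwise. Proposition \ref{graft} needs a holomorphic family $a$ to start with. Locally on $P$ such families exist, and we shall patch together high multiples of them. On an overlap we convert the summands one at a time, using the idle summands to make the conversion holomorphic.

Observe that if a family over $(Z\times I,Z\times\partial I)$ has holomorphic class, then it is homotopic to a holomorphic family by a homotopy that is fixed over $Z\times\partial I$. One simply absorbs the two holomorphic boundary homotopies into the ends of the interval.

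\begin{lemma}\label{cancel}
Let $a,b$ be holomorphic families of spheres over $(Z,x)$, with values in a very free type on $M$. Let $g$ be a family of spheres over $(Z\times I,Z\times\partial I,x)$ that restricts to $a$ and $b$ at the two ends. Then $N[g]$ is holomorphic for all large $N$.
\end{lemma}

\begin{proof}
Pull back $a$ and $b$ to $Z\times I$. By Proposition \ref{graft}(i) there is a $K$ such that both $[g]+K[a]$ and $[g]+K[b]$ are holomorphic. Let $N>2K$ and $I_i=[(i-1)/N,i/N]$, $i=1,\ldots,N$. Let $g_i$ be the reparametrization of $g$ that equals $a$ to the left of $I_i$, runs through $g$ on $I_i$, and equals $b$ to the right. Each $g_i$ is homotopic to $g$.

Represent $\sum[g_i]$ by a family $\tilde g$ over $(Z\times I,\ Z\times\{0,1/N,\ldots,1\})$. Over $(Z\times I,Z\times\partial I)$ its class is $N[g]$. Over $(Z\times I_i,Z\times\partial I_i)$ its class is
$$
(i-1)[b]+[g]+(N-i)[a].
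$$
This is holomorphic, since $i-1\ge K$ or $N-i\ge K$. By the observation above, $\tilde g$ can be made holomorphic over each $Z\times I_i$ without changing it at the ends.
\end{proof}

\begin{prop}\label{seed}
Let $\omega$ be a very free type on $M$, and $u$ a family of spheres over $(P,\emptyset,x)$ such that each $u_p$ has the homology class of $\omega$. Then for some $k\ge1$ the class $k[u]$ contains a holomorphic family with values in $k\omega$.
\end{prop}

\begin{proof}
Call a compact $Z\subset P$ good if the conclusion holds for $u|Z$. Compact subsets of good sets are good. Each $p\in P$ has a good neighborhood. Indeed, as $\pi_2(M)=H_2(M,\bZ)$, there is a homotopy from $u_p$ to a curve in $\omega_{x(p)}$ fixing the base point. Lemma \ref{extend} spreads this homotopy to nearby parameters, and the resulting curves lie in $\omega$ by openness.

It now suffices to prove the following: if $A',B'$ are good and $A\subset\inte A'$, $B\subset\inte B'$ are compact, then $A\cup B$ is good. For then, by induction, any compact set covered by the interiors of finitely many good sets is good.

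Replacing $u$ and $\omega$ by a common multiple, we can assume that $u$ is homotopic over $A'$ and over $B'$ to holomorphic families $a$ and $b$ with values in $\omega$. Put
$$
Y=\bigl(A'\times[0,\tfrac12]\bigr)\cup\bigl(B'\times[\tfrac12,1]\bigr),\qquad Q=(A'\times\{0\})\cup(B'\times\{1\}).
$$
The two homotopies form a family $g$ over $(Y,Q,x)$, which equals $a$ at level $0$, $u$ at level $1/2$, and $b$ at level $1$. With $Z=A'\cap B'$ we have $Z\times I\subset Y$.

Let $\tilde g$ represent $N[g]\in\cL(Y,Q,x)$, with $N$ large. By Lemma \ref{cancel} we can deform $\tilde g$ over $Z\times I$, keeping the ends fixed, to a holomorphic family. Hence over $Y'=Q\cup(Z\times I)$ the family $\tilde g$ is homotopic to a holomorphic family $g'$ that agrees with $\tilde g$ over $Q$. The values of $g'$ over $Q$ lie in $N\omega$. So do the others, since for $p\in Z$, $g'(p,\cdot)$ is a path in $F_{x(p)}$.

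Choose a continuous $\theta\colon A\cup B\to I$ equal to $0$ on $A\setminus\inte B'$ and to $1$ on $B\setminus\inte A'$; these closed sets are disjoint. The map $p\mapsto(p,\theta(p))$ takes $A\cup B$ into $Y'$, and within $Y$ it is vertically homotopic to $p\mapsto(p,1/2)$. Therefore $g'(p,\theta(p))$ is a holomorphic family over $A\cup B$, of class $N[u]$ and with values in $N\omega$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{jets}}

For a subgroup $G\subset H_2(M,\bZ)$, let $U(G)$ be the union of the very free curves with class in $G$. It is Zariski open in $M$.

\begin{lemma}\label{cone}
The following are equivalent: (i) $G$ contains an interior class; (ii) $U(G)=M$; (iii) $M\setminus U(G)$ has codimension at least $2$.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\beta\in G$ be interior and $q\in M$. Take a very free $f\in F_q$, of class $\gamma$. For large $K$ the class $K\beta-\gamma$ is interior. It is then a positive rational combination of free classes, so that
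$$
N(K\beta-\gamma)=\gamma_1+\cdots+\gamma_k\qquad\text{in }H_2(M,\bZ),
$$
with some $N\ge1$ and classes $\gamma_j$ of free curves. The free curves of class $\gamma_j$ cover a dense Zariski open set. After a perturbation in $F_q$, $f$ meets the intersection of these sets. We can then attach teeth of classes $\gamma_1,\ldots,\gamma_k$ to the very free handle $f(z^N)$, at distinct finite points. Smoothing gives a very free curve through $q$ of class $NK\beta\in G$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Proposition \ref{type} gives a very free type on $U=U(G)$, of class $\beta\in G$. By general position, any $\gamma\in H_2(M,\bZ)$ is represented by a sphere in $U$. Proposition \ref{graft}, with $P$ a point and $Q=\emptyset$, shows that $\beta+\gamma/K\in\Sigma$ for large $K$. Letting $\gamma$ run through a set of generators and their negatives, we see that $\beta$ is interior.
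\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
We can assume $s_1=\infty$. Put $x=y_1(\infty)$, $D=\sum m_\nu s_\nu$ and $\beta=e_*\alpha$. By Lemma \ref{cone} and Proposition \ref{type}, applied to $G=\bZ\beta$, there is a very free type on $M$ of class $m\beta$. Comparing degrees with respect to an ample divisor gives $m>0$. Apply Proposition \ref{seed} to a representative of
$$
m\alpha\in\pi_2(X,x)=\cL(V,\emptyset,x).
$$
We obtain a holomorphic family $a$ over $V$, with values in a very free type, whose class is $k\alpha$ for some $k\geq1$.

As $X$ is connected, for each $j=0,\ldots,k-1$ there is a continuous map $u_j\colon\bP^1\to X$ of class $\alpha_0+j\alpha$ that agrees with $y_\nu$ near every $s_\nu$. Regard it as a family of spheres over $V$, and write $N=j+kK$. For large $N$, Proposition \ref{graft}(ii) gives a continuous map
$$
f\colon V\to W=\{g\in F:H^1(g^*TM(-D))=0\}
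$$
of class $\alpha_0+N\alpha$, with the jets prescribed by the $y_\nu$.

It remains to make $f$ of class $C^r$. Restriction to $D$ is a holomorphic submersion from $W$ to the manifold of maps $D\to M$ \cite[II.1.7]{K1}. Its composition $J$ with $f$ is of class $C^r$, being given by the $y_\nu$. Approximate $f$ uniformly by a $C^r$ map $f'$, and put $\eta=\sigma(f',J)$, with $\sigma$ as in Lemma \ref{sigma}. Then $\eta\in C^r(V,W)$ also lifts $J$, and it is homotopic to $f$ through lifts. The map $h(z)(v)=\eta(v)(z)$ is the rational curve sought.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{jets} gives (d)$\Rightarrow$(b). Clearly (b) implies (a), and it implies (c) because $e$ is onto. Write $G=G(X)$. For the remaining implications we use the following fact.

$(*)$ If $q\in M$ is joined to each point of a nonempty open set by a rational curve with class in $G$, then $q\in U(G)$.

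Indeed, the rational curves $f$ with $f(\infty)=q$ and class in $G$ form countably many irreducible families. By Baire's theorem, $f\mapsto f(0)$ is dominant on one of them. At a general member of this family the differential is onto, so the sections of $f^*TM(-\infty)$ span the fiber at $0$. Hence $f$ is very free.

Thus (c) implies $U(G)=M$, and (d) follows from Lemma \ref{cone}.

Finally assume (a). If $\dim V\le1$, then $X$ is the trivial component, since $M$ is simply connected. In this case $G=H_2(M,\bZ)$ and (c) holds. So let $\dim V\ge2$. If $(x_1,x_2)\in O$ and $v\in V$, then $x_1(v)\in U(G)$, by $(*)$ and because $x_2$ can be varied in an open set. Hence the maps $V\to U(G)$ are dense in $X$, and in particular $U(G)\neq\emptyset$.

Suppose $M\setminus U(G)$ contained a divisor. By changing an element of $X$ on a small ball in $V$, we could find $x\in X$ that maps some two dimensional disc transversally across a smooth point of this divisor. All maps close to $x$ would then meet the divisor, a contradiction. So $M\setminus U(G)$ has codimension at least $2$, and Lemma \ref{cone} gives (d).
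\end{proof}

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{trivial}]
On the trivial component the constant maps provide a right inverse of $e$. So $G(X)=H_2(M,\bZ)$, and (c) holds. If $\dim V=1$ there is no other component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
When $b_2(M)=1$, the interior classes are those of positive degree. If $h\colon\bP^1\to X$ is holomorphic and nonconstant, then so is $h(\cdot)(v)$ for some $v$. Its class is therefore an interior class in $G(X)$, and (b) holds.

Now let $M=\bP^n$, $L=x^*\cO(1)$ and $c=c_1(L)$, so that $c^{n+1}=0$. The map $x$ is given by a nowhere zero section of $L^{\oplus(n+1)}$. An integer $d$ belongs to $G(X)$ exactly when this section extends from $V\times\{\infty\}$ to a nowhere zero continuous section of $(L\boxtimes\cO(d))^{\oplus(n+1)}$ over $V\times\bP^1$. The primary obstruction is the relative Euler class
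$$
(n+1)\,d\,c^n\in H^{2n}(V,\bZ)\cong H^{2n+2}(V\times\bP^1,V\times\{\infty\};\bZ).
$$
So if $G(X)\ne0$, then $c^n$ is torsion.

Conversely, if $c^n$ is torsion, the primary obstruction vanishes for some $d>0$. The finitely many higher obstructions have coefficients in the finite groups $\pi_j(S^{2n+1})$, $j>2n+1$. Pulling back a partial extension by $z\mapsto z^N$ replaces $d$ by $Nd$ and multiplies the next obstruction by $N$. In this way the obstructions are removed one after the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surface}]
If $\beta\in G(X)$, extend $x$ to a map $V\times S^2\to M$ of class $\beta$ on the spheres. The pullback of $\sum c_{ij}D_iD_j$ evaluates on $[V\times S^2]$ to twice the left hand side of (\ref{rel}). This proves necessity.

Conversely, (\ref{rel}) says that $\gamma\otimes\beta+\beta\otimes\gamma$ lies in the image of the map $H_4(M,\bQ)\to H_2(M,\bQ)^{\otimes2}$ dual to the cup product. Consider Whitehead's exact sequence \cite{W}
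$$
H_4(M,\bZ)\to\Gamma(\pi_2(M))\to\pi_3(M).
$$
Over $\bQ$ the middle term is the space of symmetric tensors, and the first arrow is the map just mentioned. The second arrow takes $\gamma\otimes\beta+\beta\otimes\gamma$ to the Whitehead product $[\gamma,\beta]$. Hence $[\gamma,N\beta]=0$ for some $N\ge1$. This means that there is a map $S^2\times S^2\to M$ with classes $\gamma$ and $N\beta$ on the two factors. Since $M$ is simply connected, $x$ is homotopic to the composition of a degree one map $V\to S^2$ with a sphere of class $\gamma$. Therefore the interior class $N\beta$ lies in $G(X)$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
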